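\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{Stubborn Forms via Schm\"udgen's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonnegative form is stubborn if none of its odd powers is a sum of squares.
Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn classified the stubborn
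forms on smooth real curves and the stubborn ternary sextics. We give simpler
proofs of both classifications. Odd powers that are sums of squares come from one
short consequence of Schm\"udgen's theorem, which replaces the projective
Positivstellensatz. For sextics with few real zeros, we subtract squares until the
real delta invariant is eight, and then use a single identity $W^2=p(A,B,F)$ in
place of the theory of weak Del Pezzo surfaces. For sextics with many real zeros,
we show that a sum of squares representation of $F^k$ can be divided by $F^2$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hilbert \cite{Hilbert}, a nonnegative form need not be a sum of
squares of forms. Its nonnegativity may still be certified by writing an odd power
as a sum of squares. Scheiderer \cite{Sch12} proved that this is possible for
every positive definite form, whereas Stengle \cite{Stengle} had found a
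nonnegative ternary sextic for which it is impossible. Blekherman, Kozhasov and
Reznick \cite{BKR} named such forms \emph{stubborn}. Two classification theorems
for stubborn forms were then proved by Baldi, Blekherman, Kozhasov, Plaumann,
Reznick and Sinn \cite{BBKPRS}. We reprove both, with the same hypotheses.

The first concerns curves. A real variety $X\subset\P^n$, with homogeneous
coordinate ring $\R[X]$, is \emph{totally real} if $X(\R)$ is Zariski dense in $X$.
It is \emph{$d$-normal} if $\R[X]_d=H^0(X,\sO_X(d))$, which holds for all large $d$
by Serre vanishing. A form on a curve is \emph{real-rooted} if all its zeros on the
curve are real.

\begin{theorem}[{\cite[Thm.~1.1]{BBKPRS}; see Theorems \ref{thm:realrooted},
\ref{thm:nonreal} and \ref{thm:exist}}]\label{thm:curves}
Let $X\subset\P^n$ be an irreducible totally real projective curve. Assume that $X$
is $d$-normal, and that $F\in\R[X]_{2d}$ is nonnegative and not a sum of squares.
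\begin{enumerate}
\item If all zeros of $F$ are smooth real points of $X$, then $F$ is stubborn.
\item If $X$ is smooth and $F$ is stubborn, then $F$ is real-rooted.
\end{enumerate}
If $X$ is smooth of positive genus, then $\R[X]_{2d}$ contains a stubborn form for
every sufficiently large $d$.
\end{theorem}

The second concerns the plane, and settled a conjecture of Blekherman, Kozhasov and
Reznick. The real delta invariant $\delta^\R(F)$, recalled in
Section~\ref{sec:sextics}, counts the real zeros of $F$, infinitely near ones
included.

\begin{theorem}[{\cite[Thm.~1.2]{BBKPRS}; see Theorems \ref{thm:few} and
\ref{thm:many}}]\label{thm:sextics}
A nonnegative ternary sextic $F$ that is not a sum of squares is stubborn exactly
when $\delta^\R(F)\ge9$.
\end{theorem}

In \cite{BBKPRS}, the sums of squares needed for both theorems are supplied by
Scheiderer's projective Positivstellensatz \cite{Sch12}, which rests on
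local-global principles and on the existence of totally real divisors. For
sextics it is applied to the anticanonical model of a weak Del Pezzo surface,
using Demazure's theory \cite{Demazure}. Stubbornness is detected by torsion in a
generalized Jacobian, for sextics after restriction to an auxiliary cubic curve.
The existence statement in Theorem~\ref{thm:curves} is drawn from \cite{BBS}.

We use none of these results. Proposition~\ref{prop:criterion} produces odd powers
directly from Schm\"udgen's theorem. For a sextic $F$ with $\delta^\R(F)\le8$,
subtracting squares leads to the case $\delta^\R(F)=8$. There $F$ and two cubics
$A,B$ satisfy an identity $W^2=p(A,B,F)$, to which the proposition applies.
The two stubbornness statements take a few lines each: we divide a sum of squares
by a power of $F$. Apart from Schm\"udgen's theorem, we need only two classical
facts on sums of squares (stated before Lemma~\ref{lem:classical}) and textbook
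algebraic geometry.

Several ideas are borrowed. From \cite{BBKPRS} we keep the first step of removing
the real zeros, by twisting on a curve and by blowing up in the plane. Applying
Schm\"udgen's theorem on the complement of $\{f=0\}$ is Scheiderer's idea
\cite{Sch12}, and the identity that ends the proof of
Proposition~\ref{prop:criterion} is a case of the basic lemma of Kuhlmann, Marshall
and Schwartz \cite[Lemma~2.1]{KMS}. Theorem~\ref{thm:many} sharpens the B\'ezout
argument of \cite{BKR}, which covers $\delta^\R=10$. Subtracting squares to create
zeros is familiar from Choi and Lam \cite{CL}, and was recently used to reach
sextics with ten zeros in \cite{IN,CP}. Here the point is to stop at eight. The
pencil of cubics through eight zeros goes back to Hilbert \cite{Hilbert} (see also
\cite{KS}), and the double cover behind our identity is the classical one of the
Bertini involution \cite[Ch.~8]{Dolgachev}.

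The following example shows the identity in a concrete case.

\begin{ex}
Let $A=x(x^2-z^2)$, $B=y(y^2-z^2)$ and $T=(x^2-z^2)(y^2-z^2)(z^2-x^2-y^2)$. Put
$F=T+\lambda(A^2+B^2)$. For $\lambda=1$ this is Robinson's nonnegative form, which
is stubborn \cite{BKR}. For $\lambda>1$ it has eight real zeros and is still not a
sum of squares. With $W=z(x^2-z^2)(y^2-z^2)\bigl((x^2+y^2-z^2)^2-x^2y^2\bigr)$ we have
\[
 W^2=T^3-3A^2B^2T+A^2B^2(A^2+B^2).
\]
Write the right side as $p(A,B,F)$. Let $(\alpha,\beta,t)\ne0$ be real with $t\le0$,
and put $r=\alpha^2+\beta^2$ and $\rho=\lambda r-t$. For $\lambda>1$ we have $\rho>r$, so
$p(\alpha,\beta,t)\le-\rho^3+r^2(3\rho+r)/4<0$. Thus the identity alone forces
$F\ge0$. We will see in Section~\ref{sec:few} that such an identity also makes an
odd power of $F$ a sum of squares.
\end{ex}

\section{Odd powers in graded algebras}\label{sec:criterion}

A \emph{real point} of an $\R$-algebra is an $\R$-algebra homomorphism to $\R$. We
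use Schm\"udgen's theorem in the following form.

\begin{theorem}[{\cite[Cor.~3]{Schmuedgen}}]\label{thm:schm}
Let $\sA$ be a finitely generated $\R$-algebra whose set $K$ of real points is
compact. Every element of $\sA$ that is strictly positive on $K$ is a sum of
squares in $\sA$.
\end{theorem}

The \emph{vertex} of a graded algebra $R=\bigoplus_{k\ge0}R_k$ with $R_0=\R$ is the
real point that kills all elements of positive degree.

\begin{prop}\label{prop:criterion}
Let $R$ be a finitely generated graded $\R$-algebra with $R_0=\R$, and let
$f\in R_2$. Suppose that
\begin{enumerate}
\item[(a)] $f$ is strictly positive at every real point other than the vertex;
\item[(b)] a power of $f$ lies in the ideal generated by the elements of odd degree.
\end{enumerate}
Then for all large odd $k$, the power $f^k$ is a sum of squares of elements of $R_k$.
\end{prop}

\begin{proof}
Let $R_{\rm ev}=\bigoplus_jR_{2j}$, and let $\sA\cong R_{\rm ev}/(f-1)$ be the degree
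zero part of $R[1/f]$. It is finitely generated. We first check that its set $K$ of
real points is compact. Since $R$ is finite over $R_{\rm ev}$, a point of $K$ extends
to a homomorphism $\chi\colon R\to\C$ with $\chi(f)=1$. The product of any two
elements of odd degree has a real value. Hence the values of these elements are all
real or all purely imaginary. In the second case, $g\mapsto i^k\chi(g)$ for
$g\in R_k$ would be a real point with $f\mapsto-1$, contrary to (a). So $K$ is the
image of the set of real points of $R$ where $f=1$. This set is compact: if
$x_j$ are homogeneous generators of degrees $k_j$, then (a) and homogeneity
give $f\ge\varepsilon\max_j|x_j|^{2/k_j}$ at all real points, for some $\varepsilon>0$.

Let $M\subset\sA$ be the set of finite sums of fractions $g^2/f^k$ with $k$ odd and
$g\in R_k$. Its elements are nonnegative on $K$, and it is stable under addition
and under multiplication by squares of $\sA$. It suffices to show that $1\in M$,
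since we can then clear denominators with any large odd power of $f$.

By (b), a power of $f$ equals $\sum_jg_jh_j$ with $g_j,h_j$ homogeneous of odd
degree. After multiplying the factors by powers of $f$, we have $f^k=\sum_jg_jh_j$
with $k$ odd and $g_j,h_j\in R_k$. As $4gh=(g+h)^2-(g-h)^2$, this gives
$1=\sigma-\tau$ with $\sigma,\tau\in M$. Let $\theta$ be a polynomial in $\tau$ that
approximates $1/(\tau+\frac12)$ so closely that $\tau\theta<1<\sigma\theta$ on $K$. In
\[
 1=(1-\tau\theta)\,\sigma+(\sigma\theta-1)\,\tau
\]
both coefficients are sums of squares in $\sA$, by Theorem~\ref{thm:schm}. Hence
$1\in M$.
\end{proof}

\section{Stubborn forms on curves}\label{sec:curves}

Throughout this section $X\subset\P^n$ is an irreducible totally real projective
curve. If $F^k=\sum_iG_i^2$ and $P$ is a smooth real point, then $G_i^2\le F^k$ on a
real arc through $P$. Therefore
\begin{equation}\label{eq:order}
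 2\ord_PG_i\ \ge\ k\ord_PF .
\end{equation}

\begin{theorem}\label{thm:realrooted}
Let $X$ be $d$-normal, and let $F\in\R[X]_{2d}$ vanish only at smooth real points.
If an odd power of $F$ is a sum of squares, then so is $F$.
\end{theorem}

\begin{proof}
Let $F^{2m+1}=\sum_iG_i^2$. By \eqref{eq:order}, the rational sections $G_i/F^m$ of
$\sO_X(d)$ have no poles. By $d$-normality they lie in $\R[X]_d$, and their squares
add up to $F$.
\end{proof}

\begin{theorem}\label{thm:nonreal}
Let $X$ be smooth. A nonnegative form $F\in\R[X]_{2d}$ with a nonreal zero is not
stubborn.
\end{theorem}

\begin{proof}
We may assume $F\ne0$. Its real zeros have even order, so $\div F=2E+D$ with $E$
supported on $X(\R)$ and $D>0$ disjoint from $X(\R)$. Let $s$ be the section of
$\sO_X(E)$ with divisor $E$. The line bundle $L=\sO_X(d)\otimes\sO_X(-E)$ has degree
$\frac12\deg D>0$, so it is ample, and $f=F/s^2\in H^0(X,L^2)$ is strictly positive
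on $X(\R)$.

The algebra $R=\bigoplus_kH^0(X,L^k)$ is finitely generated, and $\Spec R$ minus
the vertex is the total space of $L^{-1}$ minus the zero section. This gives
condition (a) of Proposition~\ref{prop:criterion}. Condition (b) follows from the
Nullstellensatz, because large odd powers of $L$ have no base points. Thus for
large odd $k$ we get $f^k=\sum_ig_i^2$, that is, $F^k=\sum_i(g_is^k)^2$. The sections
$g_is^k$ of $\sO_X(kd)$ are forms once $X$ is $kd$-normal.
\end{proof}

For the existence statement, let $X$ be smooth of genus $g\ge1$. Let $J$ be the
group of classes of real divisors of degree zero. Since $X(\R)\neq\emptyset$, it is
the group of real points of the Jacobian, a compact abelian Lie group of dimension
$g$. Both parts of the next lemma are known \cite[\S2]{Sch00}, and they are combined
for the same purpose in \cite{BBS}. We include the short proofs.

\begin{lem}\label{lem:jacobian}
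\begin{enumerate}
\item Every real divisor of sufficiently large degree is linearly equivalent to an
effective divisor supported on $X(\R)$.
\item There are a real divisor $D\not\sim0$ and a rational function $h$, nonnegative
on $X(\R)$, with $\div h=2D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $P_0\in X(\R)$ and let $S_m\subset J$ consist of the classes
$[P_1+\dots+P_m-mP_0]$ with all $P_i$ real. We must show that $S_m=J$ for large $m$.
The Abel--Jacobi map on $X^g$ is dominant and $X(\R)^g$ is Zariski dense, so $S_g$
contains a nonempty open set $U$. The closure of the semigroup $S=\bigcup_mS_m$ is a
subgroup, as $J$ is compact, and it is open. So it contains the identity component,
and with it all classes $[Q+\overline Q-2P_0]$, since $X(\C)$ is connected. These
classes and $S_1$ generate $J$, so $S$ is dense. The translates of $U$ by elements of
$S$ therefore cover $J$. Finitely many suffice, and they all lie in one $S_m$.

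(2) Let $X(\R)$ consist of $r$ circles. A principal divisor has even degree on each
of them. The parities of these degrees thus define a homomorphism $J\to(\Z/2)^r$,
whose image has at least $2^{r-1}$ elements. Since $J$ is the product of $(\R/\Z)^g$
and a finite group, its $2$-torsion subgroup has order
$|J[2]|=2^g|J/2J|>2^{r-1}$. For $[D]\in J[2]$, a function $h$ with divisor $2D$ has
constant sign on each circle. These signs define a homomorphism
$J[2]\to\{\pm1\}^r/\pm1$, and by counting it has a nontrivial kernel.
\end{proof}

\begin{theorem}\label{thm:exist}
If $X$ is smooth of positive genus, then $\R[X]_{2d}$ contains a stubborn form for
all large $d$.
\end{theorem}

\begin{proof}
Let $H$ be the divisor of a real linear form $\ell$, and take $D,h$ from
Lemma~\ref{lem:jacobian}. For large $d$ there is a real rational function $u$ such
that $E=dH+D+\div u$ is effective and supported on $X(\R)$. Then $F=\ell^{2d}hu^2$ is
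a nonnegative section of $\sO_X(2d)$ with divisor $2E$, and it is a form if $d$ is
large. Suppose $F^k=\sum_iG_i^2$ with $k$ odd and $G_1\ne0$. Then $\div G_1\ge kE$ by
\eqref{eq:order}, with equality because the degrees agree. Hence $kD\sim0$. As
$2D\sim0$, we get $D\sim0$, a contradiction.
\end{proof}

\section{Ternary sextics and pencils of cubics}\label{sec:sextics}

From now on $F\in\R[x,y,z]_6$ is nonnegative and not a sum of squares. We need two
classical theorems. Nonnegative ternary forms of degree at most four are sums of
squares \cite{Hilbert}. So are nonnegative polynomials in two variables that have
degree at most two in one of them \cite[\S7]{CLR}. They have the following
well-known consequence (compare \cite{CLR,BKR}).

\begin{lem}\label{lem:classical}
The form $F$ is irreducible over $\C$, and its real zeros have multiplicity two.
\end{lem}

\begin{proof}
An irreducible real factor that changes sign occurs to an even power. So if $F$ were
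reducible over $\R$, it would be a product of squares and of nonnegative forms of
degree two or four. If it were reducible only over $\C$, it would equal
$G\overline G$. In both cases it would be a sum of squares. A real zero has even
multiplicity. If the multiplicity at $(0:0:1)$, say, were at least four, then
$F(x,1,z)$ would have degree at most two in $z$, and $F$ would again be a sum of squares.
\end{proof}

The real delta invariant of a curve on a smooth surface, at a real point $P$ of
multiplicity $m$, is defined recursively by
$\delta^\R_P=\binom m2+\sum_{P'}\delta^\R_{P'}$. The sum is over the real points $P'$
above $P$ on the strict transform in the blow-up of $P$. The sum of the
$\delta_P^\R$ over all real zeros of $F$ is $\delta=\delta^\R(F)$.

Blow up a real zero of $F$ and divide $F$ by the square of the equation of the
exceptional curve. The result is again nonnegative, so its real zeros have even
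multiplicity. They have multiplicity two, because multiplicities do not increase.
We repeat this as long as there is a real zero. After exactly $\delta$ steps we reach
a smooth surface $Z$. Its Picard group has an orthogonal basis
$H,E_1,\dots,E_\delta$, with $H^2=1$ and $E_i^2=-1$, given by the total transforms of
a line and of the exceptional curves \cite[V.3]{Hartshorne}. Put
\[
 L=3H-E_1-\dots-E_\delta,\qquad\text{so that}\quad L^2=9-\delta .
\]
The form $F$ has become a section $f$ of $2L$ that is strictly positive on $Z(\R)$.
Its zero divisor $C$ is the strict transform of $\{F=0\}$, an irreducible curve.

Call a real form $G$ of degree $3k$ \emph{dominated} if $G^2\le cF^k$ on $\R^3$ for
some constant $c$. Such a form has multiplicity at least $k$ at the point being blown
up. The inequality survives division by the equation of the exceptional curve, taken
to the power $2k$. By induction, $G$ defines a section $g$ of $kL$. Conversely, every
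real section $g$ of $kL$ comes from a dominated form, because $g^2/f^k$ is bounded on
the compact set $Z(\R)$. We write forms in upper case and the corresponding sections
in lower case. Let $V(F)$ be the space of dominated cubics. Each blow-up imposes at
most one linear condition on cubics, so
\begin{equation}\label{eq:count}
 \dim V(F)\ \ge\ 10-\delta .
\end{equation}

\begin{lem}\label{lem:bezout}
If two dominated forms of degree $3k$ are linearly independent modulo $F$, then
$\delta\le8$. In particular, $\delta\le 8$ if and only if $\dim V(F)\ge2$.
\end{lem}

\begin{proof}
Some nontrivial complex combination of the two sections vanishes at a given point of
$C$. It does not vanish on all of $C$, so $0<kL\cdot C=2k(9-\delta)$. The second
claim follows from the case $k=1$ and \eqref{eq:count}.
\end{proof}

\subsection{At most eight zeros give a sum of squares}\label{sec:few}

We first reduce to the case that $V(F)$ is a pencil. The last assertion of the
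next lemma is from \cite{BKR}.

\begin{lem}\label{lem:subtract}
If $\dim V(F)\ge3$, then $F=F_1+G^2$, where $F_1$ is nonnegative, not a sum of
squares, and $\dim V(F_1)=\dim V(F)-1$. If $k$ is odd and $F_1^k$ is a sum of squares,
then so is $F^k$.
\end{lem}

\begin{proof}
Scale a basis $G_1,\dots,G_m$ of $V(F)$ so that the maximum of $\sum_ig_i^2/f$ on
$Z(\R)$ is $1$, and let $P$ be a point where it is attained. After an orthogonal change
of basis, $g_2,\dots,g_m$ vanish at $P$. Put $F_1=F-G_1^2$, which cannot be a sum of
squares. From $G_2^2+\dots+G_m^2\le F_1\le F$ we see that $F_1$ is nonnegative and that
$G_2,\dots,G_m\in V(F_1)\subset V(F)$. On the other hand $G_1\notin V(F_1)$, because
$f-g_1^2$ vanishes at $P$ and $g_1$ does not. Finally,
\[
 F^k=F_1^k+G_1^2\,\bigl(F^{k-1}+F^{k-2}F_1+\dots+F_1^{k-1}\bigr).
\]
For odd $k$ the bracket is a positive definite binary form in $F$ and $F_1$, hence a
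sum of squares.
\end{proof}

Suppose now that $\dim V(F)=2$. Then $\delta=8$ by \eqref{eq:count} and
Lemma~\ref{lem:bezout}, so $L^2=1$.

\begin{lem}\label{lem:fibres}
Let $A,B$ be any basis of $V(F)$.
\begin{enumerate}
\item The curves $a=0$ and $b=0$ on $Z$ meet in one real point $q$ and nowhere else.
The intersection is transversal.
\item For real $t\le0$, the curves $a=0$ and $f=tb^2$ meet in exactly two points
$P\ne\overline P$. Both intersections are transversal, and $b(P)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $L\sim N+\Phi$, where $\Phi$ is the fixed part of the pencil and $N$ is its
moving part. No member of the pencil contains $C$, so $\Phi\cdot C\ge0$ and
$N\cdot C>0$. Since $C\sim2L$ and $L^2=1$, this forces $\Phi\cdot L=0$. So
$\Phi\sim mH-\sum m_iE_i$ with $3m=\sum m_i$, and $\Phi^2=m^2-\sum m_i^2$ is even.
By Cauchy--Schwarz $m^2\le\frac89\sum m_i^2$. If $\Phi\ne0$, it follows that
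$\Phi^2\le-2$ and $N^2=1+\Phi^2<0$, which is impossible for a moving part. Hence the
two curves have no common component, and their intersection number is $1$. The only
common point is fixed by conjugation.

(2) The sextic $F-tB^2$ is nonnegative and at most a constant times $F$. If it were a
sum of squares of cubics, these cubics would lie in $V(F)$. Then $F$ would be a
quadratic form in $A,B$, hence reducible over $\C$. So Lemma~\ref{lem:classical}
applies to $F-tB^2$ and shows that it is irreducible. The curve $f=tb^2$ has no real
points, so it contains no exceptional curve. It therefore has no component in common
with $a=0$. The intersection has length $L\cdot2L=2$, is stable under conjugation, and
has no real point. So it consists of two conjugate transversal points, and
$b(P)\ne0$ by (1).
\end{proof}

Give the variables $\alpha,\beta,t$ the weights $1,1,2$.

\begin{prop}\label{prop:identity}
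There are an odd number $e$, a real form $W$ of degree $3e$, and a weighted
homogeneous polynomial $p\in\R[\alpha,\beta,t]$ of degree $2e$ such that
\[
 W^2=p(A,B,F),
\]
and $p<0$ at every real point $(\alpha,\beta,t)\ne0$ with $t\le0$.
\end{prop}

\begin{proof}
Consider the map $(s,u)=(a/b,f/b^2)$ from $Z\setminus\{b=0\}$ to the affine plane.
Apply Lemma~\ref{lem:fibres}(2) to the basis $A-s_0B,\ B$. It shows that the fibre over
a real point $(s_0,t)$ with $t\le0$ is a pair of conjugate points. Such $(s_0,t)$ are
Zariski dense, so the map is dominant of degree two. Hence
$\R(Z)=\R(s,u)(\omega)$, where $\omega^2=p_0(s,u)$ for a squarefree real polynomial
$p_0$. For general $(s_0,t)$ as above, $\omega$ takes distinct conjugate values on the
fibre, so $p_0(s_0,t)<0$.

Put $p=\beta^{2e}p_0(\alpha/\beta,t/\beta^2)$, with $e$ the least integer for which this
is a polynomial. Then $p$ is squarefree, and by continuity $p\le0$ at real points with
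$t\le0$. The square of $w=b^e\omega$ is $p(a,b,f)$. So $w$ has no poles and is a section
of $eL$. The corresponding form $W$ satisfies $W^2=p(A,B,F)$.

Next let $\xi=(\alpha,\beta,t)\ne0$ be real with $t\le0$. We claim that near $\xi$ in
$\C^3$, the polynomial $p$ is the square of a holomorphic function. If
$(\alpha,\beta)\ne0$, a linear change of $A,B$, with the matching substitution in $p$,
makes $\xi=(0,1,t)$. By Lemma~\ref{lem:fibres}(2), $a/b$ and $f/b^2$ are local
coordinates at $P$, with values $0$ and $t$, and
\[
 p(a/b,\,1,\,f/b^2)=(w/b^e)^2 .
\]
If $\xi=(0,0,t)$, we use Lemma~\ref{lem:fibres}(1). Since $f(q)>0$, the functions
$a/\sqrt f$ and $b/\sqrt f$ are local coordinates at $q$, and
\[
 p\bigl(a/\sqrt f,\,b/\sqrt f,\,1\bigr)=\bigl(w/f^{e/2}\bigr)^2 .
\]
In both cases the claim follows by weighted homogeneity. Now the gradient of a square
vanishes at all its zeros, while the gradient of a squarefree polynomial is nonzero on
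a dense subset of its complex zeros. Hence $p(\xi)\ne0$, that is, $p(\xi)<0$.

Finally, write $p(0,0,t)=ct^e$. We have just shown that $(-1)^ec<0$. At the real point
$q$ we have $cf(q)^e=w(q)^2\ge0$. So $c>0$ and $e$ is odd.
\end{proof}

\begin{theorem}\label{thm:few}
If $\delta^\R(F)\le8$, then some odd power of $F$ is a sum of squares.
\end{theorem}

\begin{proof}
By \eqref{eq:count} and repeated use of Lemma~\ref{lem:subtract}, we may assume that
$\dim V(F)=2$. Take $e,W,p$ from Proposition~\ref{prop:identity}, and let
\[
 R=\R[\alpha,\beta,t,v]/(v^2-p),\qquad\deg(\alpha,\beta,t,v)=(1,1,2,e).
\]
At a real point of $R$ we have $p\ge0$, so either $t>0$ or the point is the vertex.
The elements $\alpha,\beta,v$ have odd degree, and the ideal they generate contains
$t^e$, because $p(0,0,-1)\ne0$. By Proposition~\ref{prop:criterion}, $t^k$ is a sum of
squares of elements of $R_k$ for some odd $k$. Substitute $A,B,F,W$ for
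$\alpha,\beta,t,v$.
\end{proof}

\subsection{Nine or more zeros force stubbornness}

This direction needs only Lemma~\ref{lem:bezout}.

\begin{theorem}\label{thm:many}
If $\delta^\R(F)\ge9$, then $F$ is stubborn.
\end{theorem}

\begin{proof}
Otherwise let $k\ge3$ be the least odd number with $F^k=\sum_iG_i^2$. The $G_i$ are
dominated. By Lemma~\ref{lem:bezout} there are a form $G$ and real numbers $c_i$ with
$G_i\equiv c_iG\pmod F$. Then $F$ divides $(\sum_ic_i^2)G^2$. As $F$ is irreducible,
either all $c_i$ vanish or $F$ divides $G$. In both cases $F$ divides every $G_i$, and
$F^{k-2}=\sum_i(G_i/F)^2$ contradicts the choice of $k$.
\end{proof}

\section{An open question}

Our proof does not say which odd power is a sum of squares. For sextics, the only step
that gives no control of the exponent is the appeal to
Proposition~\ref{prop:criterion}, and it involves nothing but the polynomial $p$.

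\begin{question}
Can the least odd $k$ in Theorem~\ref{thm:few} be bounded explicitly in terms of the
coefficients of $p$ and the maximum of $p$ on the unit half-sphere $t\le0$?
\end{question}

\end{document}
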